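\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\renewcommand{\d}{\mathrm d}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hX}{\widehat X}
\newcommand{\hY}{\widehat Y}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\OutAut}{OutAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Diff}{Diff}
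\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title{Picard groups of linear Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bursztyn and Fernandes conjectured that every self Morita equivalence of the dual of a Lie algebra $\fg$ comes from a Poisson diffeomorphism, and proved this when $\fg$ is compact and semisimple. We prove the conjecture for a class that contains all real reductive Lie algebras, all of their parabolic subalgebras, and all nilpotent Lie algebras. As applications, we show that for semisimple $\fg$ the Picard group reduces to the outer automorphisms of $\fg$ only in the compact case, and we compute the Picard group of $\mathfrak{sl}_2(\Rr)^*$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Morita equivalence of Poisson manifolds was defined by Xu \cite{Xu91}. The self equivalences of an integrable Poisson manifold $M$, taken up to isomorphism, form the Picard group $\Pic(M)$ of Bursztyn and Weinstein \cite{BW04}. It contains the group $\OutAut(M)$ of outer Poisson automorphisms, whose elements are the bimodules with a Lagrangian bisection. In general this subgroup is proper, and the first difficulty in computing a Picard group is to decide which bimodules have bisections.

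Bursztyn and Fernandes \cite{BF18} described the bimodules with a bisection by an exact sequence. They used it to show that
\begin{equation}\label{eq:BF}
\Pic(\fg^*)\simeq\OutAut(\fg^*)\simeq\OutAut(\fg)
\end{equation}
when $\fg$ is a \emph{compact} semisimple Lie algebra, and they conjectured that the first isomorphism holds for every Lie algebra \cite[Sec.~5.4]{BF18}. The abelian case is contained in \cite{BW04}. Picard groups have also been computed for log symplectic surfaces by Radko and Shlyakhtenko \cite{RS06}, and for a class of log symplectic manifolds by Villatoro \cite{Vi}, for whom the dual of the non-abelian Lie algebra of dimension two is a basic example. We know of no earlier result on the conjecture for a non-compact semisimple, or a non-abelian nilpotent, Lie algebra.

Our main result covers both of these classes. All Lie algebras are real and finite dimensional.

\begin{thm}\label{thm:main}
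Let $\fg=(\fs\oplus\fn)\ltimes\fu$, where $\fs$ is semisimple, $\fn$ is nilpotent, and some central element of $\fn$ acts on the ideal $\fu$ with all eigenvalues of positive real part. Any of $\fs,\fn,\fu$ may be zero. Then every self Morita bimodule of $\fg^*$ has a Lagrangian bisection, and so
\[
\Pic(\fg^*)\simeq\OutAut(\fg^*).
\]
\end{thm}

Taking $\fu=0$ gives all reductive and all nilpotent Lie algebras. With $\fu\neq0$ one gets, for instance, all parabolic subalgebras of reductive Lie algebras, the solvable factors of Iwasawa decompositions, and the affine algebras $\mathfrak{gl}_n(\Rr)\ltimes\Rr^n$.

The second isomorphism in \eqref{eq:BF} behaves differently: it characterizes compactness.

\begin{thm}\label{thm:semisimple}
If $\fg$ is semisimple, then $\Pic(\fg^*)\simeq\mathcal N\rtimes\OutAut(\fg)$, where $\mathcal N$ consists of the classes of Poisson diffeomorphisms tangent to the identity at $0$. The group $\mathcal N$ is trivial if and only if $\fg$ is compact. If $\fg$ has rank $l$ and real rank $r>0$, then $\mathcal N$ contains a copy of the group of compactly supported diffeomorphisms of $\Rr^{l-r}\times\Rr^r$ that preserve the projection to $\Rr^{l-r}$.
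\end{thm}

In the smallest non-compact case we determine the whole group, by combining Theorem \ref{thm:main} with the calculation of Poisson cohomology by M\u{a}rcu\c{t} and Zeiser \cite{MZ}.

\begin{thm}\label{thm:sl2}
Let $\mathcal F$ be the additive group of smooth functions on $[0,\infty)$ that are flat at $0$, and let $\mathcal D$ be the group of diffeomorphisms of $[0,\infty)$ that are infinitely tangent to the identity at $0$. Then
\[
\Pic(\mathfrak{sl}_2(\Rr)^*)\simeq\mathcal F\rtimes(\mathcal D^3\rtimes\Zz_2).
\]
\end{thm}

The proof also answers a question of \cite[Sec.~3.3]{MZ} about the Poisson diffeomorphisms of $\mathfrak{sl}_2(\Rr)^*$.

Let us indicate how Theorem \ref{thm:main} is proved. The argument of \cite{BF18} relies on averaging over the group and on the vanishing of $H^1_\pi(\fg^*)$, and neither is available here. Instead, we rescale the bimodule itself, deforming it to a linear one. The derivative of this deformation is a time-dependent Poisson vector field on $\fg^*$. A Lagrangian bisection exists as soon as this vector field can be made complete by adding a Hamiltonian one (Section \ref{sec:bimodules}). We show that this completeness problem can be solved one level set of a Casimir function at a time. On the smallest level sets we solve it by an engulfing argument in the nilpotent directions and by a growth estimate in the semisimple directions (Section \ref{sec:complete}). These ingredients are assembled in Section \ref{sec:proof}, and Section \ref{sec:applications} contains the applications.

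We do not prove the conjecture for arbitrary Lie algebras. For those we have the reduction of Section \ref{sec:bimodules}, together with a weaker, stable statement (Proposition \ref{prop:stable}).

\section{Bimodules and Poisson vector fields}\label{sec:bimodules}

In this section $\fg$ is any Lie algebra, $G$ is its 1-connected Lie group, and $M=\fg^*$. Elements of $\fg$ are viewed as linear functions on $M$, with $\{\xi,\eta\}=[\xi,\eta]$. We put $X_f=\{f,\cdot\}$, and on a symplectic manifold $i_{X_f}\omega=\d f$. The coadjoint action is written $g\cdot x$, so the flow of $X_\xi$ is $x\mapsto\exp(-s\xi)\cdot x$. Throughout, $I=[0,1]$.

\subsection{Bimodules and bisections}

A \textbf{self Morita bimodule} is a symplectic manifold $(S,\omega)$ with two complete surjective submersions $p,q:S\to M$, Poisson and anti-Poisson respectively, whose fibers are 1-connected and are symplectic orthogonals of each other. A \textbf{bisection} is a submanifold that both $p$ and $q$ map diffeomorphically onto $M$. We use the following facts from \cite{Xu91,BW04}; see also \cite[Secs.~2.4, 3.4]{BF18}.

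\begin{enumerate}[(i)]
\item The maps $p$ and $q$ are equivariant moment maps for two commuting actions of $G$ on $S$. The action generated by either map makes the other one a principal $G$-bundle. Hence both maps induce homeomorphisms $S/(G\times G)\to M/G$.
\item There is a homomorphism from the group $\Aut(M)$ of Poisson diffeomorphisms to $\Pic(M)$, whose image consists of the bimodules with a Lagrangian bisection. Its kernel consists of the \textbf{inner} automorphisms $x\mapsto g(x)\cdot x$, where $x\mapsto(g(x),x)$ is a Lagrangian bisection of $\Sigma(M)=T^*G=G\times M$. The quotient by this kernel is $\OutAut(M)$.
\end{enumerate}

\subsection{Rescaling a bimodule}

Given a smooth family $X=(X_t)_{t\in I}$ of Poisson vector fields on $M$ and a function $f\in C^\infty(M\times I)$, we consider on $M\times I$ the vector fields
\[
\hX=\partial_t+X_t,\qquad \hX_f=\hX+X_{f_t}.
\]
We call $\hX_f$ \textbf{complete} if all of its maximal integral curves project onto $I$.

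\begin{defn}
An \textbf{admissible pair} $(X,\Phi)$ consists of such a family $X$ and a smooth map $\Phi:M\times I\to M$, with the following properties:
\begin{enumerate}
\item[(A1)] each $\phi_t=\Phi(\cdot,t)$ descends to a homeomorphism of $M/G$;
\item[(A2)] for every $f$, each integral curve of $\hX_f$ is mapped by $\Phi$ into a single coadjoint orbit.
\end{enumerate}
\end{defn}

The maps $\phi_t$ need not be diffeomorphisms. They record that the flow of $X$ exists on the orbit space, even though it may blow up on $M$. In the next proof we apply to bimodules the rescaling that \cite{BF18} applies to Poisson diffeomorphisms.

\begin{prop}\label{prop:reduction}
To every self Morita bimodule $S$ of $\fg^*$ one can associate an admissible pair $(X,\Phi)$ such that $S$ has a Lagrangian bisection whenever some $\hX_f$ is complete.
\end{prop}

\begin{proof}
The fiber $q^{-1}(0)$ is invariant under both actions. It therefore contains a fiber $p^{-1}(z)$, and the two are equal, being closed connected submanifolds of the same dimension. Thus $z$ is fixed by $G$, and translation by $z$ is a Poisson map. Replacing $p$ by $p-z$ does not change the Lagrangian bisections, so we may assume that $p^{-1}(0)=q^{-1}(0)$.

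Since $M$ is contractible, we can identify the principal bundle $q:S\to M$ with $G\times M$. Then $p(g,x)=g\cdot\phi(x)$ for a smooth map $\phi$ with $\phi(0)=0$. The derivative $A=\d_0\phi$ is invertible, because $\{1\}\times M$ is transverse to $p^{-1}(0)$. Let $\theta$ be the left Maurer--Cartan form. The closed forms $\omega$ and $\d\langle\phi,\theta\rangle$ have the same moment map $p$, so their difference is the pullback of a closed 2-form on $M$. Write this form as $\d\beta$, with $\beta=\sum\beta_i\,\d x_i$, and set
\begin{gather*}
\phi_t(x)=\tfrac1t\phi(tx),\qquad \phi_0=A,\qquad p_t(g,x)=g\cdot\phi_t(x),\\
\lambda_t=\langle\phi_t,\theta\rangle+\sum\beta_i(tx)\,\d x_i,\qquad \omega_t=\d\lambda_t.
\end{gather*}
All of these are smooth in $t\in I$, and $(\omega_1,p_1)=(\omega,p)$.

For $t>0$ we have $\omega_t=t^{-1}m_t^*\omega$, where $m_t(g,x)=(g,tx)$. Hence $\omega_t$ is symplectic and, as the Poisson structure is linear, $q$ is anti-Poisson for $\omega_t$. The form $\omega_0=\d\langle Ax,\theta\rangle$ is the pullback of the canonical form of $T^*G$ by $\mathrm{id}\times A$. So it is symplectic, and $A\circ q$ is anti-Poisson for it. By continuity $q$ is anti-Poisson for $\omega_0$ too, and therefore $A$ is a Poisson automorphism. Together with (i), this proves (A1) for $\Phi(x,t)=\phi_t(x)$.

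For $f\in C^\infty(M\times I)$, define $G$-invariant vector fields $V^f_t$ on $S$ by Moser's equation
\[
i_{V_t^f}\omega_t=-\dot\lambda_t-\d(f_t\circ q).
\]
Their local flow intertwines the forms $\omega_t$. Since $q$ is anti-Poisson for all $t$, the projection $X_t=q_*V^0_t$ is a Poisson vector field, and $q_*V_t^f=X_t+X_{f_t}$. If $\xi_S$ generates the action of $\exp(-s\xi)$ on $G\times M$, then $\lambda_t(\xi_S)=-\xi\circ p_t$ and $i_{\xi_S}\omega_t=\d(\xi\circ p_t)$. Consequently
\[
V_t^f(\xi\circ p_t)=\omega_t(\xi_S,V^f_t)=\dot\lambda_t(\xi_S)=-\xi\circ\dot p_t ,
\]
which says that $(u,t)\mapsto p_t(u)$ is constant along $\partial_t+V_t^f$. By $G$-invariance, every integral curve of $\hX_f$ lifts, on its whole domain, to an integral curve of $\partial_t+V_t^f$. This proves (A2).

Finally, if $\hX_f$ is complete, then $V^f_t$ has a time-one map $\Psi:(S,\omega_0)\to(S,\omega)$. This map covers a diffeomorphism of $M$ and satisfies $p\circ\Psi=p_0$. The submanifold $\{1\}\times M$ is Lagrangian for $\omega_0$, and $p_0$ restricts to $A$ on it. Its image under $\Psi$ is thus a Lagrangian bisection.
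\end{proof}

For a general Poisson manifold, a smooth deformation to the trivial bimodule does not produce a bisection, so the completeness hypothesis has real content.

\begin{examp}
Let $P$ be the complement of a ray $[0,\infty)\times\{*\}$ in $\Rr\times\mathbb S^2$, where $\Rr$ has the zero Poisson structure and $\mathbb S^2$ is symplectic. The preimage of $P$ in $T^*\Rr\times\mathbb S^2$ is a Morita equivalence between $P$ and $\Rr$. Hence $\Pic(P)\simeq\Pic(\Rr)\simeq\Diff(\Rr)$ by \cite{BW04}, through the action on the leaf space. A bimodule with a bisection must preserve the set $(-\infty,0)$ of compact leaves. Conversely, a diffeomorphism of $\Rr$ preserving this set lifts to a Poisson automorphism of $P$. In particular, the non-zero translations have no bisection.

In this example the bimodules with a bisection form a subgroup that is not normal. The normality asserted in Theorem 1.1 of the arXiv version of \cite{BF18} therefore fails in general. We make no use of it.
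\end{examp}

\section{Completeness up to Hamiltonian vector fields}\label{sec:complete}

\subsection{Tubes}

It is convenient to allow a slightly more general setting. Let $E\to I$ be a submersion with a smooth family of Poisson structures on its fibers $E_t$. A \textbf{Poisson connection} is a vector field $\hX$ on $E$ that projects to $\partial_t$ and is a derivation of the fiberwise bracket. For $f\in C^\infty(E)$, the vector field $\hX_f=\hX+X_f$ is again a Poisson connection. We call its maximal integral curves \textbf{$f$-curves}.

Let $D_f\subset E$ be the open set of points whose $f$-curve projects onto $I$. We say that $f$ \textbf{carries} a compact set $K$ if $K\subset D_f$. In this case the union $T_f(K)$ of the $f$-curves through $K$ is compact, and we call it the \textbf{tube} of $K$. Note that an $f$-curve which stays in a compact set projects onto $I$.

The next two lemmas are Hamiltonian versions of the exhaustion arguments used for submersions by Meigniez \cite{Me02} and del Hoyo \cite{dH16}.

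\begin{lem}\label{lem:patch}
If $h$ carries $K$ and $f$ is any function, then there is a function $h'$ that carries $K$ and equals $f$ near $K$.
\end{lem}

\begin{proof}
Take $\chi$ with compact support in $D_h$ and equal to $1$ near $K$, and let $h'=\chi f+(1-\chi)h$. The $h$-curves outside $T=T_h(\supp\chi)$ never meet $\supp\chi$, so they are also $h'$-curves. Hence an $h'$-curve through a point of $T$ cannot leave the compact set $T$.
\end{proof}

\begin{lem}\label{lem:exhaust}
If every compact subset of $E$ is carried by some function, then $D_f=E$ for some $f$.
\end{lem}

\begin{proof}
Let $K_1\subset K_2\subset\cdots$ be compact sets whose interiors cover $E$. Starting from $T_0=\emptyset$ and $f_0=0$, use Lemma \ref{lem:patch} to choose $f_j$ that carries $K_j\cup T_{j-1}$ and equals $f_{j-1}$ near $T_{j-1}$. Then put $T_j=T_{f_j}(K_j\cup T_{j-1})$. The sequence $f_j$ is locally eventually constant. Its limit $f$ satisfies $\hX_f=\hX_{f_j}$ on $T_j$, so $T_j\subset D_f$ for all $j$.
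\end{proof}

\subsection{Casimir functions}

Fix an admissible pair $(X,\Phi)$ on $M=\fg^*$. For a closed invariant set $Y\subset M$, let $\hY=\Phi^{-1}(Y)$. This set is closed and $G$-invariant, and by (A2) it is a union of $f$-curves for every $f$. We call $Y$ \textbf{tame} if every compact subset of $\hY$ is carried by some function on $M\times I$.

\begin{prop}\label{prop:casimir}
Let $Y\subset M$ be closed and invariant, and let $c:Y\to\Rr$ be continuous and invariant. If all level sets of $c$ are tame, then $Y$ is tame.
\end{prop}

\begin{proof}
The function $\hat c=c\circ\Phi$ on $\hY$ is constant along $f$-curves, for every $f$. Since the sets $D_h$ are open, we have the following consequence of the hypothesis:
\begin{enumerate}
\item[($*$)] if $K\subset\hY$ is compact and $s\in\Rr$, then $K\cap\{|\hat c-s|\le\delta\}$ is carried by some function, for some $\delta>0$.
\end{enumerate}
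Thus finitely many levels of $\hat c$ cut a given compact set into pieces, each of which is carried by some function. By induction, it is enough to show that if compact sets $K_-\subset\{\hat c\le s\}$ and $K_+\subset\{\hat c\ge s\}$ are carried by $f_-$ and $f_+$, then some function carries their union.

Let $T_\pm=T_{f_\pm}(K_\pm)$. By ($*$), there are $\delta>0$ and a function carrying
\[
Q=(T_-\cup T_+)\cap\{|\hat c-s|\le\delta\}.
\]
The sets $A_\pm=T_\pm\cap\{|\hat c-s|\ge\delta\}$ are disjoint tubes. Choose $f$ equal to $f_\pm$ near $A_\pm$, so that $A=A_-\cup A_+$ is a tube for $f$. By Lemma \ref{lem:patch}, there is a function $h$ that carries $Q$ and equals $f$ on an open set $W\supset Q$.

The tube $B=T_h(Q)$ lies in $\{|\hat c-s|\le\delta\}$, so $A\cap B\subset Q\subset W$. Hence we can choose $\chi$ equal to $1$ near $A\setminus W$ and to $0$ near $B$. The function $\chi f+(1-\chi)h$ agrees with $f$ near $A$ and with $h$ near $B$. It therefore carries $A\cup B$, which contains $K_-\cup K_+$.
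\end{proof}

\subsection{Families of symplectic vector spaces}

A submersion whose fibers are all diffeomorphic to $\Rr^n$ is a fiber bundle \cite{Me02}. We need a symplectic analogue.

\begin{prop}\label{prop:R2k}
Suppose that $E\to I$ has a Poisson connection $\hX$ and that each fiber is symplectomorphic to the standard $\Rr^{2k}$. Then there is a fiberwise symplectic diffeomorphism $E\simeq\Rr^{2k}\times I$.
\end{prop}

\begin{proof}
Let $B_r\subset\Rr^{2k}$ be the closed ball of radius $r$. Every symplectic embedding $e:B_r\to\Rr^{2k}$ extends to a compactly supported symplectomorphism. This is the well-known extension after restriction principle (see \cite{Sch05}): the maps $v\mapsto e(0)+(e(sv)-e(0))/s$ join $e$ to an affine symplectic map, which can be joined to the inclusion, and one cuts off the Hamiltonian of the resulting isotopy.

By a \emph{family of radius $r$} over a compact interval $J\subset I$ we mean a smooth family of symplectic embeddings $e_t:B_r\to E_t$, $t\in J$. The vector field $\partial_te_t-\hX$ on $e_t(B_r)$ is symplectic, so it has a Hamiltonian vanishing at $e_t(0)$. Extending these Hamiltonians, we get a function $f$ such that the curves $t\mapsto e_t(v)$ are integral curves of $\hX_f$. We say that $f$ \emph{generates} the family, and that the family is \emph{parallel} if $0$ generates it. If a family is parallel near an endpoint of $J$, then we can take $f=0$ for $t$ near that endpoint.

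\smallskip
\emph{Step 1: a family $e$ of radius $r$ extends to a family of any radius $R>r$, and the extension can be prescribed near the endpoints of $J$.}

Extensions exist near any $t_0\in J$. Indeed, extend $e_{t_0}$ to a symplectomorphism $\Rr^{2k}\to E_{t_0}$, and transport its restriction to $B_R$ for a short time using a function that generates $e$. So it suffices to pass from one extension $e'$ to another one $e''$ within an arbitrarily short interval around an interior point $t_0$.

Extend $e'_{t_0}$ to a symplectomorphism $\tau:\Rr^{2k}\to E_{t_0}$, and fix
\[
R'>\frac Rr\,\max_{B_R}|\tau^{-1}\circ e''_{t_0}|.
\]
Transporting $\tau|_{B_{R'}}$ by a function that generates $e'$, we get a family $\tau_t$ of radius $R'$ that extends $e'_t$ for $t$ near $t_0$. For such $t$ the map $F_t=\tau_t^{-1}\circ e''_t$ sends $B_R$ into $B_{rR'/R}$ and is the identity on $B_r$. For $r/R\le s\le1$, the symplectic embedding
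\[
B_R\to E_t,\qquad v\mapsto\tau_t\big(F_t(sv)/s\big),
\]
extends $e_t$. It equals $e'_t$ for $s=r/R$ and $e''_t$ for $s=1$. Taking $s$ to be a smooth step function of $t$ completes Step 1.

\smallskip
\emph{Step 2: every compact set $K\subset E$ is carried by some function.}

Each $K\cap E_t$ lies in the interior of an embedded ball. By compactness, there are a partition $0=t_0<\dots<t_m=1$ and parallel families $e^i$ over $[t_{i-1},t_i]$, of various radii, with $K\cap E_t$ contained in the image of $e^i_t$. For $0<i<m$, identify $E_{t_i}$ with $\Rr^{2k}$, and extend $e^i_{t_i}$ and $e^{i+1}_{t_i}$ to compactly supported symplectomorphisms. For $R$ large, these two extensions map $B_R$ onto the same set, for every $i$.

Transport these embeddings of $B_R$ by $\hX$ for a short time, and apply Step 1. We obtain extensions of all the $e^i$ to radius $R$ that are parallel near $t_1,\dots,t_{m-1}$ and whose images match at those times. Their generating functions, chosen to vanish near those times, fit together into a smooth function that carries $K$.

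\smallskip
By Lemma \ref{lem:exhaust} some $\hX_f$ is complete, and its flow is the required trivialization.
\end{proof}

\subsection{An estimate for semisimple Lie algebras}

Let $\fs=\fk\oplus\fp$ be a Cartan decomposition of a semisimple Lie algebra. We give $\fs$ and $\fs^*$ the associated inner products, so that $\fk$ acts by skew-symmetric operators and $\fp$ by symmetric ones. Let
\[
\rho(a)=\sqrt{1+|a|^2},\qquad a\in\fs^*.
\]
No growth condition is imposed on the vector fields in the next statement.

\begin{prop}\label{prop:estimate}
Let $(X_t)_{t\in I}$ be a smooth family of Poisson vector fields on $\fs^*$. Let $\Lambda\subset\fs^*\times I$ be closed and invariant under the coadjoint action, and suppose that, for some $R_0$, every orbit in $\Lambda$ meets $\{|a|<R_0\}$. Then there is a constant $C$ with the following property: for every $R$ there is $f\in C^\infty(\fs^*\times I)$ such that
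\[
|\hX_f(\rho)|\le C\quad\text{on }\Lambda_R=\Lambda\cap\{\rho\le R\}.
\]
\end{prop}

Let $H$ be the 1-connected group of $\fs$, with its right-invariant metric and distance $d$. Let $K\subset H$ be the connected subgroup with Lie algebra $\fk$, and $d_K$ its intrinsic distance. The group $K$ need not be compact, but it contains the center of $H$ as a cocompact subgroup, and the Cartan and Iwasawa decompositions $H=K\exp\fp=KAN_0$ hold \cite[Thms.~6.31 and 6.46]{Kn02}.

\begin{lem}\label{lem:distortion}
There is a constant $C_1$ such that $|\eta|+d_K(1,k)\le C_1\,d(1,k\exp\eta)$ for all $k\in K$ and $\eta\in\fp$.
\end{lem}

\begin{proof}
Put $g=k\exp\eta$. We have $\|\ad_\eta\|=\log\|\Ad_g\|$, and the right-hand side is at most a constant times $d(1,g)$. This bounds $|\eta|$, and hence also $d(1,k)\le d(1,g)+|\eta|$.

It remains to bound $d_K(1,k)$ by a multiple of $d(1,k)$. The group $H$ acts on $H/AN_0=K$. The vector fields generating this action are invariant under the center, which acts on $K$ isometrically and cocompactly, so they are bounded. A path from $1$ to $k$ in $H$, applied to the base point, thus gives a path from $1$ to $k$ in $K$ whose length is larger by at most a fixed factor.
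\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimate}]
Fix $(a,t)\in\Lambda$. Define a 1-form $\sigma$ on $H$ by its values on right-invariant vector fields:
\[
\sigma_g(\xi^r)=X_t(\xi)(g\cdot a),\qquad \xi\in\fs.
\]
The orbit map relates $\xi^r$ to $-X_\xi$, and $[\xi^r,\eta^r]=-[\xi,\eta]^r$. Since $X_t$ is Poisson, it follows that
\[
\d\sigma(\xi^r,\eta^r)=\big(X_t[\xi,\eta]-\{X_t\xi,\eta\}-\{\xi,X_t\eta\}\big)(g\cdot a)=0.
\]
Hence $\sigma=\d P$ for a function $P$ on $H$, and $|\d_gP|\le|X_t(g\cdot a)|$.

Suppose first that $g\cdot a$ and $g'\cdot a$ lie in the closed ball of radius $R_0$. Write $g'=k\exp(\eta)g$. Join $g$ to $g'$ by the path $\exp(s\eta)g$, followed by the path $k_s\exp(\eta)g$, where $k_s$ is a shortest path from $1$ to $k$ in $K$. As in Kempf--Ness theory \cite{KN79}, the function $s\mapsto|\exp(s\eta)g\cdot a|^2$ is convex, being a sum of exponentials with non-negative coefficients. Since $K$ preserves the norm, the image of $a$ stays in the ball along the whole path. Lemma \ref{lem:distortion} then gives
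\[
|P(g')-P(g)|\le C_2\,d(g,g'),\qquad C_2=C_1\max_{|y|\le R_0,\ t\in I}|X_t(y)|.
\]

Now fix $R$. As $\Lambda_R$ is compact, there are finitely many elements $h_j\in H$ such that each point of $\Lambda_R$ is moved into the ball by one of them. Fix a path from $1$ to each $h_j$. These paths move $\Lambda_R$ within a compact set, so $|P(h_jg)-P(g)|$ is uniformly bounded when $(g\cdot a,t)\in\Lambda_R$. Also $d(h_jg,g)=d(h_j,1)$. We conclude that
\begin{equation}\label{eq:cocycle}
|P(g')-P(g)|\le C_2\,d(g,g')+C_R
\end{equation}
whenever $(g\cdot a,t)$ and $(g'\cdot a,t)$ lie in $\Lambda_R$. Neither constant depends on $(a,t)$, and $C_2$ does not depend on $R$.

Let $\kappa_s$ be the flow of $X_\rho$, which exists for all times because it preserves $\rho$. We have $\kappa_s(a)=g_s\cdot a$, where $g_0=1$ and $\dot g_sg_s^{-1}=-\d_{\kappa_s(a)}\rho$. Since $|\d\rho|\le1$, we get $d(1,g_\ell)\le\ell$. Writing $u_t=X_t(\rho)$, we obtain from \eqref{eq:cocycle} that, for $(a,t)\in\Lambda_R$,
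\[
\Big|\int_0^\ell u_t(\kappa_s(a))\,\d s\Big|=|P(g_\ell)-P(1)|\le C_2\ell+C_R.
\]
Take $\ell>C_R$ and set
\[
f_t=-\int_0^\ell\Big(1-\frac s\ell\Big)\,u_t\circ\kappa_s\,\d s.
\]
An integration by parts yields
\[
\hX_f(\rho)=u_t-X_\rho(f_t)=\frac1\ell\int_0^\ell u_t\circ\kappa_s\,\d s.
\]
So the statement holds with $C=C_2+1$.
\end{proof}

\section{Existence of Lagrangian bisections}\label{sec:proof}

By Proposition \ref{prop:reduction} and Lemma \ref{lem:exhaust}, Theorem \ref{thm:main} follows from the next result.

\begin{thm}\label{thm:tame}
If $\fg$ is as in Theorem \ref{thm:main}, then $\fg^*$ is tame for every admissible pair.
\end{thm}

The proof uses the following classical facts about coadjoint orbits.
\begin{enumerate}
\item[(S)] For $\fs$ semisimple, the algebra of invariant polynomials on $\fs^*$ is finitely generated, and each common level set of its elements is a finite union of orbits. The orbits of semisimple elements are closed, and their union is dense. See \cite[Part I, Sec.~1]{Va77}.
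\item[(N)] For $\fn$ nilpotent, each orbit is the zero set in $\fn^*$ of a family of real polynomials \cite[Sec.~3.1]{CG90}, and is symplectomorphic to a standard $\Rr^{2k}$ \cite{Pe88}; see also \cite{ACD09}.
\end{enumerate}

We treat the case $\fu=0$ in two propositions, and then deduce the general case.

\subsection{Sums of semisimple and nilpotent Lie algebras}

Let $\fg=\fs\oplus\fn$, so that $M=\fs^*\times\fn^*$, and fix an admissible pair $(X,\Phi)$. For fixed $a\in\fs^*$, the vector field $n\mapsto\pr_{\fn^*}X_t(a,n)$ on $\fn^*$ is Poisson. Indeed, this can be tested on linear functions, and a bracket with an element of $\fn$ differentiates only along $\fn^*$. The same holds with the two factors exchanged.

\begin{prop}\label{prop:minimal}
Let $F\subset\fs^*$ be a closed connected union of finitely many orbits, and let $\Oo\subset\fn^*$ be an orbit. Then $Y=F\times\Oo$ is tame.
\end{prop}

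\begin{proof}
\emph{Step 1: the structure of $\hY$.}
By (A1), the set $\phi_t^{-1}(Y)$ is a connected union of finitely many orbits. The orbits in $\fn^*$ are closed, so its projection to $\fn^*$ is a single orbit $\Oo_t$. Hence $\phi_t^{-1}(Y)=F_t\times\Oo_t$ for some $F_t\subset\fs^*$. Let
\[
L=\{(n,t):n\in\Oo_t\}\subset\fn^*\times I.
\]

Near a given time, choose an integral curve of $\hX$ in $\hY$, and let $a_t\in F_t$ be its $\fs^*$-component. Over this interval of times, $L=\{(n,t):(a_t,n,t)\in\hY\}$, so $L$ is closed. Consider the Poisson connection $\partial_t+\pr_{\fn^*}X_t(a_t,\cdot)$. Its value at $(n,t)\in L$ is the velocity of a curve in $L$, namely the projection of the integral curve of $\hX$ through $(a_t,n,t)$. A closed set with this tangency property is invariant under the flow \cite{Br70}.

In a flow box, $L$ is therefore the product of a piece of an orbit with an interval. So $L$ is a closed submanifold that submerses onto $I$. Our local Poisson connections are tangent to $L$, and they can be glued by a partition of unity on $I$. By (N) and Proposition \ref{prop:R2k}, there are fiberwise Darboux coordinates
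\[
(v_1,\dots,v_{2k},t):L\xrightarrow{\ \simeq\ }\Rr^{2k}\times I.
\]
We extend the $v_i$ to smooth functions on $\fn^*\times I$, and view them as functions on $M\times I$.

\smallskip
\emph{Step 2: the nilpotent directions.}
The brackets $\{v_i,v_j\}$ are constant on $\hY$, which is invariant under $\hX$. Therefore
\[
\{\hX v_i,v_j\}+\{v_i,\hX v_j\}=0\quad\text{on }\hY.
\]
For $(a,t)\in\fs^*\times I$, let $W_{a,t}=\sum_i(\hX v_i)(a,\cdot,t)\,\partial_{v_i}$, a vector field on $\Oo_t=\Rr^{2k}$. The identity above says that $W_{a,t}$ is symplectic when $a\in F_t$. Integrating the 1-forms $-i_{W_{a,t}}\omega_{\Oo_t}$ along rays from $v=0$ gives a smooth function on $\fs^*\times L$. Any smooth extension $h$ of it to $M\times I$ satisfies $\hX_h(v_i)=0$ on $\hY$. Adding a Hamiltonian vector field to $X$ affects neither admissibility nor tameness, so we may assume that
\[
\hX v_i=0\quad\text{on }\hY.
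\]

\smallskip
\emph{Step 3: the semisimple directions.}
For $\xi\in\fs$, apply $\hX$ to the identity $\{\xi,v_i\}=0$. As $\hY$ is $G$-invariant, we get $\{\hX\xi,v_i\}=-\{\xi,\hX v_i\}=0$ on $\hY$. So on $\hY$ the $\fs^*$-component of $X_t$ does not depend on $v$. It agrees there with the Poisson vector field
\[
X'_t(a)=\pr_{\fs^*}X_t(a,o_t),
\]
where $o_t\in\Oo_t$ is the point with $v=0$.

The set $\Lambda=\{(a,t):(a,o_t,t)\in\hY\}$ is closed and invariant, with fibers $F_t$. For each of the finitely many orbits $\Oo'\subset Y$, we can find finitely many compact arcs of integral curves in $\Phi^{-1}(\Oo')$ whose projections cover $I$. By (A1), the union of all these arcs meets every orbit in $\hY$. Hence $X'$ and $\Lambda$ satisfy the hypotheses of Proposition \ref{prop:estimate}. Let $C$ be the resulting constant.

Given a compact set $K\subset\hY$, choose $R>C+\max_K\rho$, and pull back the corresponding function $f$ to $M\times I$. An $f$-curve through $K$ stays in $\hY$. Along it, $v$ is constant and $|\dot\rho|\le C$ for as long as $\rho\le R$. So it never reaches $\rho=R$, and it stays in a compact set. Thus $f$ carries $K$.
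\end{proof}

\begin{prop}\label{prop:sum}
The whole space $\fs^*\times\fn^*$ is tame.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:casimir} successively to generators of the invariant polynomials on $\fs^*$, and then to a locally constant function that separates the components of a common level set. By (S), this reduces the problem to the sets $F\times\fn^*$, with $F$ as in Proposition \ref{prop:minimal}.

We show that $F\times V$ is tame for every invariant real algebraic set $V\subset\fn^*$. If this fails, the Noetherian property provides a minimal $V$ for which it fails. By Proposition \ref{prop:minimal}, $V$ properly contains an orbit $\Oo$. By (N), the space of polynomial functions on $V$ that vanish on $\Oo$ is non-zero. It is a union of finite dimensional unipotent representations, so by Engel's theorem it contains a non-zero invariant function $c$. As $c$ vanishes on $\Oo$, it is not constant, and its level sets $V'$ are proper invariant algebraic subsets of $V$. Each $F\times V'$ is tame by minimality. Then $F\times V$ is tame by Proposition \ref{prop:casimir}, a contradiction.
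\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Let $\fg_0=\fs\oplus\fn$, and let $\zeta$ be the central element of $\fn$ in the hypothesis. The annihilator $Z\subset M$ of $\fu$ is a Poisson submanifold isomorphic to $\fg_0^*$. As $s\to+\infty$, the maps $\gamma_s(x)=\exp(s\zeta)\cdot x$ converge, uniformly on compact sets, to the projection $r:M\to Z$ given by restriction to $\fg_0$.

It follows that every closed orbit lies in $Z$. By (S) and (N), the closed orbits are dense in $Z$. Thus $Z/G$ is the closure of the set of closed points of $M/G$, and so it is preserved by all homeomorphisms of $M/G$. By (A1) we get $\Phi^{-1}(Z)=Z\times I$, and by (A2) the vector fields $X_t$ are tangent to $Z$. Hence $(X,\Phi)$ restricts to an admissible pair on $\fg_0^*$.

Let $K\subset M\times I$ be compact, and let $r$ and $\gamma_s$ act on the first factor. By Proposition \ref{prop:sum}, the set $r(K)$ is carried by a function on $Z\times I$, and hence by any extension $f$ of it to $M\times I$. Since $D_f$ is open, $f$ carries $\gamma_s(K)$ for some large $s$. Finally, $\gamma_s$ is the flow of $-X_\zeta$, and $[X_t,X_\zeta]=X_{X_t(\zeta)}$. Therefore
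\[
\gamma_s^*\hX_f=\hX_h,\qquad h_t=f_t\circ\gamma_s+\int_0^sX_t(\zeta)\circ\gamma_{s'}\,\d s',
\]
and $h$ carries $K$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Applications and examples}\label{sec:applications}

\subsection{Semisimple Lie algebras}

The automorphisms constructed below move orbits in the split directions of a Cartan subalgebra. The underlying geometry is that of the principal series, which Weinstein \cite{We87} used to construct non-linearizable Poisson structures.

\begin{proof}[Proof of Theorem \ref{thm:semisimple}]
By Theorem \ref{thm:main}, $\Pic(\fg^*)=\OutAut(\fg^*)$. As observed in \cite{BF18}, a Poisson diffeomorphism fixes $0$, its derivative there is dual to an automorphism of $\fg$, and inner automorphisms have inner derivatives. The resulting homomorphism $\OutAut(\fg^*)\to\OutAut(\fg)$ has kernel $\mathcal N$ and is split by the linear maps. For compact $\fg$ it is an isomorphism, by \cite[Thm.~1.4]{BF18}.

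Suppose that $\fg$ is not compact, and identify $\fg^*$ with $\fg$ by the Killing form. Let $G'=KAN_0$ be an Iwasawa decomposition of the adjoint group. Let $\ft\oplus\fa$, with $\ft\subset\fk$, be a maximally split Cartan subalgebra. Its centralizer is $TA$, where $T$ is its centralizer in $K$. Take a small open box $U=U_\ft\times U_\fa\simeq\Rr^{l-r}\times\Rr^r$ around a regular element. We use the following standard facts about regular elements (see \cite{Va77}): the map $G'/TA\times U\to\fg$ is an open embedding; $G'\cdot Q$ is closed in $\fg$ for compact $Q\subset U$; and for $x\in U$ the orbit map is a diffeomorphism from $N_0$ onto $x+\fn_0$. Since $G'/TA=K\times_TN_0$, we obtain a diffeomorphism
\[
K\times_T(U\times\fn_0)\to G'\cdot U,\qquad [k,x,y]\mapsto k\cdot(x+y).
\]

Fix $x\in U$, and pull back the symplectic form of its orbit to $K\times\fn_0$. The slices $\{k\}\times\fn_0$ are isotropic, because $x+\fn_0$ is Killing-orthogonal to $\fn_0$. The contractions with the generators of the $K$-action are determined by the $K$-moment map, which is the $\fk$-component of $k\cdot(x+y)$. As $K\cdot\fa\subset\fp$, this shows that the pulled back form does not depend on the $\fa$-component of $x$.

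Now let $\psi$ be a compactly supported diffeomorphism of $U$ that preserves the $\ft$-component. Then
\[
\widetilde\psi\big(k\cdot(x+y)\big)=k\cdot(\psi(x)+y)
\]
maps the orbit of $x$ symplectomorphically onto that of $\psi(x)$. It extends by the identity to a Poisson diffeomorphism of $\fg^*$, equal to the identity near $0$. The homomorphism $\psi\mapsto[\widetilde\psi]\in\mathcal N$ is injective, because inner automorphisms preserve each orbit.
\end{proof}

\subsection{The Picard group of $\mathfrak{sl}_2(\Rr)^*$}

Following \cite{MZ}, we identify $\mathfrak{sl}_2(\Rr)^*$ with $\Rr^3$, with Poisson structure and Casimir function
\[
\pi=x\,\partial_y\wedge\partial_z+y\,\partial_z\wedge\partial_x-z\,\partial_x\wedge\partial_y,\qquad c=x^2+y^2-z^2.
\]
The complement of the cone $\{c=0\}$ has three components. On $\{c>0\}$ we use the coordinates $(\vartheta,z,c)$, where $\vartheta$ is the polar angle of $(x,y)$. On each component of $\{c<0\}$ we use $(\operatorname{artanh}(y/z),x,c)$. In each case, $\pi$ is the wedge product of the first two coordinate vector fields. Let $\mathsf N=\partial_c$ in these charts. Let $\mathsf T=\partial_z$ in the first chart, and $\mathsf T=0$ in the other two. We need two results from \cite[Secs.~2 and 3.3]{MZ}.

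\begin{enumerate}[(a)]
\item Every Poisson vector field has the form $\chi\mathsf N+\eta\mathsf T+X_h$, for unique Casimir functions $\chi$ and $\eta$ that are flat along the cone, with $\eta=0$ on $\{c<0\}$.
\item The group $\Gamma=\mathcal F\rtimes(\mathcal D^3\rtimes\Zz_2)$ acts faithfully by Poisson diffeomorphisms, as follows. A function $w\in\mathcal F$ acts by $(\vartheta,z,c)\mapsto(\vartheta,z+w(c),c)$ on $\{c>0\}$, and trivially elsewhere. The three copies of $\mathcal D$ reparametrize $|c|$ in the three charts. The generator of $\Zz_2$ acts by $(x,y,z)\mapsto(x,-y,-z)$.
\end{enumerate}

Theorem \ref{thm:sl2} follows from Theorem \ref{thm:main} and the next proposition, which gives a positive answer to the question of \cite{MZ} mentioned in the introduction. Recall that Hamiltonian diffeomorphisms are inner: a Hamiltonian isotopy lifts to $T^*G$ and moves the identity section through Lagrangian bisections.

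\begin{prop}
Every Poisson diffeomorphism of $\mathfrak{sl}_2(\Rr)^*$ is the product of an element of $\Gamma$ and a Hamiltonian diffeomorphism. The only inner element of $\Gamma$ is the identity.
\end{prop}

\begin{proof}
The linear Poisson automorphisms are generated by $\Zz_2$ and the coadjoint action, which is Hamiltonian. Since the Hamiltonian diffeomorphisms form a normal subgroup, it is enough to consider a Poisson diffeomorphism $\varphi$ with $\d_0\varphi=\mathrm{id}$. Let $X_t$ generate the isotopy $\varphi_t=t^{-1}\varphi(t\,\cdot)$, $t\in\Rr$, and decompose it as in (a). Then
\[
\chi_t=X_t(c),\qquad \eta_t|_{\{c=r^2\}}=\frac1{2\pi}\int_0^{2\pi}X_t(z)(r\cos\vartheta,r\sin\vartheta,0)\,\d\vartheta\quad(r>0).
\]
These formulas, together with flatness along the cone, show that $W_t=\chi_t\mathsf N+\eta_t\mathsf T$ is jointly smooth in $t$ and in the point.

The same formulas show that the Hamiltonian vector fields form a closed subspace of the Fr\'echet space of all vector fields. Smooth curves lift along continuous linear surjections of Fr\'echet spaces \cite[Prop.~43.9 and Thm.~44.1]{Tr67}. Hence $X_t-W_t=X_{h_t}$ for a smooth family $h_t$.

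The vector field $W_t$ vanishes on the cone. In each chart, its flow is found by solving $\dot c=\chi_t(c)$ and then, in the first chart, integrating $\dot z=\eta_t(c)$. The equation for $c$ has global solutions, given by $c\circ\varphi_t$. So the flow $\psi_t$ of $W_t$ exists, and by flatness it lies in $\mathcal F\rtimes\mathcal D^3$. The isotopy $\psi_t^{-1}\circ\varphi_t$ is Hamiltonian, which proves the first claim.

An inner element of $\Gamma$ preserves each leaf, so it is given by some $w\in\mathcal F$. Let $b(\cdot)=(g(\cdot),\cdot)$ be a Lagrangian bisection inducing it, and let $\lambda$ be the canonical 1-form of $T^*G$. Let $\gamma$ be the circle $\{z=0\}$ in a leaf $\Oo=\{c=c_0\}$, $c_0>0$. Contracting the loop $g\circ\gamma$ in $G$ gives an annulus in $G\times\gamma$ between $\{1\}\times\gamma$ and $b(\gamma)$. Its symplectic area is $\pm\int_\gamma b^*\lambda$, which vanishes because $b^*\lambda$ is closed on $\Rr^3$. On the other hand, on $G\times\Oo$ the form $\d\lambda$ is the difference of the pullbacks of $\omega_\Oo$ by the target and source maps. So this area equals that of an annulus in $\Oo$ between $\{z=0\}$ and $\{z=w(c_0)\}$, which is $\pm2\pi w(c_0)$. Hence $w=0$.
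\end{proof}

\subsection{Arbitrary Lie algebras}

For an integrable Poisson manifold $(P,\pi)$, let $\mathcal G_\pi(P)$ be the group of pairs $(\phi,B)$, where $B$ is a closed 2-form and $\phi$ is a diffeomorphism that takes the gauge transform $\pi_B$ to $\pi$. By \cite[Cor.~5.1]{BF18}, if every self Morita bimodule of $P$ has a bisection, then $\Pic(P)$ is the quotient of $\mathcal G_\pi(P)$ by the image of the group $\Bis(\Sigma(P))$ of bisections of its symplectic groupoid. For linear Poisson structures, this hypothesis can always be arranged by stabilizing.

\begin{prop}\label{prop:stable}
Let $\fg$ be any Lie algebra, and let $P=\fg^*\times T^*G$. Then every self Morita bimodule of $P$ has a bisection, and
\[
\Pic(\fg^*)\simeq\mathcal G_\pi(P)/\Bis(\Sigma(P)).
\]
\end{prop}

\begin{proof}
The symplectic manifold $W=T^*G=G\times\fg^*$ is 1-connected, hence Morita equivalent to a point. So $S\mapsto S\times W\times\overline W$ induces an isomorphism $\Pic(\fg^*)\simeq\Pic(P)$. Choose trivializations $(p,\alpha)$ and $(q,\alpha'):S\to\fg^*\times G$ of the two principal bundles. Then
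\[
\big\{\big(u,(\alpha(u),y),(\alpha'(u),y)\big):u\in S,\ y\in\fg^*\big\}
\]
is a bisection of $S\times W\times\overline W$.
\end{proof}

These bisections are not Lagrangian in general. By Proposition \ref{prop:reduction}, the full conjecture of \cite{BF18} would follow if Theorem \ref{thm:tame} held for every Lie algebra.

\end{document}
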